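\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}[1]{{\mathcal{#1}}}
\newcommand{\I}[1]{{\mathbb{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tl}{\vartriangleleft}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Poset limits can be totally ordered at constant cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hladk\'y, M\'ath\'e, Patel and Pikhurko [\emph{Poset limits can be totally ordered}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{367} (2015), 4319--4337] showed that every poset limit is given by a kernel on $[0,1]$ with the usual order.

We prove a quantitative form of their theorem which is best possible, for each individual limit, up to an absolute constant $C$. One kernel on $([0,1],<)$ has the following property for all $k$ and $\e$: if the limit can be split into $k$ arbitrary sets of diameter at most $\e$ in the neighbourhood distance, then $[0,1]$ can be split into $k$ intervals of diameter at most $C\e$. The same kernel realises the $\e$-entropy of the limit by intervals, up to constants.

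We also show that every finite poset has a linear extension with the first of these properties.
\end{abstract}

\maketitle

\section{Introduction}

A limit of finite structures usually has many analytic representations, and one would like to pick a representation that displays the structure well. For the limits of dense graphs introduced by Lov\'asz and Szegedy~\cite{LS06}, the same authors~\cite{LS10} showed that each limit carries an intrinsic metric space whose covering numbers bound the sizes of its regularity partitions. Limit theories now exist for arbitrary relational structures, see Coregliano and Razborov~\cite{CR}. We consider limits of posets, which go back to Brightwell and Georgiou~\cite{BG} and Janson~\cite{J11}. Here a good representation should display both the metric and the order.

For finite posets $Q$ and $P$, let $t(Q,P)$ be the proportion of maps $Q\to P$ that preserve the strict order $\prec$. A sequence of posets $P_n$ with $|P_n|\to\infty$ \emph{converges} if $t(Q,P_n)$ has a limit for each $Q$.

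\begin{definition}
Let $(S,\C F,\mu)$ be a probability space with an $\C F\otimes\C F$-measurable strict partial order $\tl$. A \emph{kernel} on it is a measurable function $W:S^2\to[0,1]$ such that, for all $x,y,z\in S$,
\begin{align}
W(x,y)>0&\ \Rightarrow\ x\tl y,\label{ax1}\\
W(x,y)\,W(y,z)>0&\ \Rightarrow\ W(x,z)=1.\label{ax2}
\end{align}
We put $t(Q,W):=\int\prod_{a\prec b}W(x_a,x_b)\prod_{a\in Q}\dd\mu(x_a)$.
\end{definition}

Janson~\cite[Theorems 1.7 and 1.9]{J11} proved that every convergent sequence is \emph{represented} by a kernel $W$ on an atomless space, in the sense that $t(Q,P_n)\to t(Q,W)$ for all $Q$. He asked whether the space can be taken to be $([0,1],<)$, that is, the unit interval with the Borel sets, the Lebesgue measure $\lambda$ and the usual order. He settled the case of interval orders in~\cite{J12}. The full answer is the following theorem, in which $U^\phi(x,y):=U(\phi(x),\phi(y))$.

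\begin{theorem}[Hladk\'y, M\'ath\'e, Patel and Pikhurko~{\cite[Theorems 1.7 and 1.9]{HMPP}}]\label{th:HMPP}
For every kernel $W$ on an atomless space $S$ there are a kernel $U$ on $([0,1],<)$ and a measure-preserving map $\phi:S\to[0,1]$ with $W=U^\phi$ almost everywhere. In particular, every convergent sequence of posets is represented by a kernel on $([0,1],<)$.
\end{theorem}

This conclusion allows $U$ to be much more complicated than the limit that it represents. For example, take a Borel set $E\subseteq[0,1]$ of measure $1/2$, and let $U$ be the indicator function of the pairs $x<y$ that $E$ does not separate. Whatever $E$ is, $U$ represents two disjoint chains of equal size. To compare the complexity of a representation with that of the limit, we use the directed version of the \emph{neighbourhood distance} from~\cite{LS10}:
\[
d_W(x,y):=\int\big(|W(x,z)-W(y,z)|+|W(z,x)-W(z,y)|\big)\dd\mu(z).
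\]

\begin{definition}
For $\e>0$ and $\delta\ge0$, let $N_W(\e,\delta)$ be the least $k\ge1$ such that some $k$ measurable sets of $d_W$-diameter at most $\e$ cover a set of measure at least $1-\delta$. If there is no such $k$, the value is $\infty$. For a kernel $U$ on $[0,1]$, define $N_U^<(\e,\delta)$ in the same way, but require each of the $k$ sets to be an interval minus a null set.
\end{definition}

Thus $N_W(\e,0)$ is the covering number. The number $N_W(\e,\e)$ is always finite, and its logarithm is the $\e$-entropy in the sense of Vershik, Petrov and Zatitskiy~\cite{VPZ}. If $W=U^\phi$ almost everywhere, then by taking pre-images of intervals we get
\begin{equation}\label{trivial}
N_U^<(\e,\delta)\ge N_W(\e,\delta).
\end{equation}
Our main result is that one kernel $U$ matches this lower bound at all scales at once.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. For every kernel $W$ on an atomless space $S$ there are a kernel $U$ on $([0,1],<)$ and a measure-preserving map $\phi:S\to[0,1]$ such that $W=U^\phi$ almost everywhere and, for every $\e>0$,
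\begin{align}
N_U^<(C\e,0)&\le N_W(\e,0),\label{main1}\\
N_U^<(C\e,C\e)&\le C\,N_W(\e,\e).\label{main2}
\end{align}
\end{theorem}

No assumption is made on the dimension of $W$ or on the growth of $N_W$. The proof does not use Theorem~\ref{th:HMPP}.

There is also a finite version. View a finite poset $P$ as a $\{0,1\}$-valued kernel with the uniform measure, and let $d_P$ be its neighbourhood distance.

\begin{theorem}\label{th:finite}
There is an absolute constant $C$ such that every finite poset $P$ has a linear extension with the following property. For all $k$ and $\e>0$, if $P$ can be partitioned into $k$ sets of $d_P$-diameter at most $\e$, then the linear extension can be cut into at most $k$ intervals of $d_P$-diameter at most $C\e$.
\end{theorem}

Let us compare these statements with earlier work. The analytic proof in~\cite{HMPP} gives no bounds. The combinatorial proof there rests on a Regularity Lemma for posets, which has a tower-type bound and does not control diameters. We know of no other quantitative form of Theorem~\ref{th:HMPP}. If the total order is not required to extend $\prec$, then Theorem~\ref{th:finite} follows from the hierarchical clustering theorem of Dasgupta and Long~\cite{DL}. The orders with low crossing number of Chazelle and Welzl~\cite{CW} are likewise unconstrained. Order-preserving hierarchical clustering was studied, with a different objective, by Bakkelund~\cite{Bak}.

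As in~\cite{HMPP}, we sort points lexicographically according to a family of down-closed sets. The difficulty is that the cuts made at coarse scales may shatter the clusters of a fine scale. Random radii, as used by Linial and Saks~\cite{LiS} and Bartal~\cite{Bar}, limit the damage only in terms of how crowded the coarse clusters are, and there is no bound on this. We therefore process the clusters by decreasing crowding instead of by scale. A crowded cluster can pay for a very flat cut. A less crowded one is cut out later by a steeper cut, which overrides the flat cuts that pass through it.

Section~\ref{notation} fixes the notation and Section~\ref{aux} collects four lemmas. The main construction is in Section~\ref{core}. Theorems~\ref{th:finite} and~\ref{th:main} are deduced from it in Sections~\ref{pf:finite} and~\ref{pf:main}. Section~\ref{conclusion} gives an application and the questions that remain open.

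\section{Metric space notation}\label{notation}

Let $(X,d)$ be a metric space. Balls are closed, and the distance between sets is the infimum of the distances between their points. Throughout,
\begin{gather*}
M:=10^4,\qquad r_j:=M^{-j},\\
s_m:=1000^{-m},\qquad D_m:=2^{2^m-1},\qquad n_m:=140\,D_m/s_m.
\end{gather*}

Each of our spaces comes with a $1$-Lipschitz function $h:X\to\I R$, called the \emph{height}. A total order on $X$ is \emph{$s$-monotone} if
\[
x\le y\ \Rightarrow\ h(x)-h(y)\le s\,d(x,y).
\]
Equivalently, $h(y)-h(x)>s\,d(x,y)$ implies $x<y$. The smaller $s$ is, the stronger this condition becomes. We also use the metrics
\[
d_m(x,y):=\max\big(d(x,y),\,|h(x)-h(y)|/s_m\big),
\]
which satisfy $d\le d_m\le d_{m+1}$.

A \emph{weighted family} $\C A$ is a finite list of non-empty sets $A\subseteq X$ with weights $w(A)>0$. Its total weight is $w(\C A)$. A weighted family $\C I$ \emph{serves} $\C A$ if, for all $A\in\C A$ and $z\in A$, there is $I\in\C I$ with $z\in I$ and $w(I)\ge w(A)$. A \emph{demand} is a sequence $(\C A_j)_{j\in\I Z}$ of weighted families, all but finitely many of them empty, such that each member of $\C A_j$ has diameter at most $r_j$. We call $j$ the \emph{scale}, so larger scales are finer.

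\section{Auxiliary lemmas}\label{aux}

The first two lemmas are known.

\begin{lemma}[{\cite[Lemma 3.1]{HMPP}}]\label{clean}
Let $U:[0,1]^2\to[0,1]$ be measurable. If $U$ satisfies \eqref{ax1} and \eqref{ax2} for almost all triples, with the usual order, then $U$ is equal almost everywhere to a kernel on $([0,1],<)$.\qed
\end{lemma}

\begin{lemma}[Ryff, see {\cite[Chapter 2, Section 7]{BS}}]\label{ryff}
Let $S$ be an atomless probability space and let $G:S\to[0,1]$ be measurable. Then $G=Q\circ\phi$ almost everywhere for some non-decreasing $Q:[0,1]\to[0,1]$ and some measure-preserving $\phi:S\to[0,1]$.\qed
\end{lemma}

The next lemma sorts the sets of one scale by how crowded they are.

\begin{lemma}\label{blocks}
Let $X$ be a finite metric space with a height $h$, and let $\C A$ be a weighted family of sets of diameter at most $r$. Then $\{z:d(z,\bigcup\C A)\le7r\}$ can be partitioned into weighted sets, called \emph{blocks}, each with a \emph{class} $m\ge1$, so that the following hold.
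\begin{enumerate}
\item[(B1)] A block of class $m$ has diameter at most $140r$, and $h$ varies on it by at most $s_mr$.
\item[(B2)] A ball of radius $7r$ meets at most $n_m-1$ blocks of class $m$.
\item[(B3)] The blocks of class $m$ have total weight at most $140\,w(\C A)/(s_mD_{m-1})$.
\item[(B4)] If $v$ is a block, $A\in\C A$ and $d(v,A)\le7r$, then $w(v)\ge w(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $\C A$ as $A_1,A_2,\dots$ in order of non-increasing weight, and pick $a_t\in A_t$. Let $B_t$ consist of those $z$ for which $t$ is the first index with $d(z,A_t)\le7r$. Then $B_t$ lies within $8r$ of $a_t$. Say that the index $t$ has class $m$ if
\[
D_{m-1}\le|\{u\le t:d(a_u,a_t)\le30r\}|<D_m.
\]
Go through the indices of class $m$ in increasing order. If there is an earlier \emph{leader} $u$ of class $m$ with $d(a_u,a_t)\le60r$, attach $t$ to one such $u$. Otherwise make $t$ a leader, attached to itself.

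For a leader $u$ of class $m$, the union of the sets $B_t$ with $t$ attached to $u$ has diameter at most $136r$. Slice it into at most $140/s_m$ sets on each of which $h$ varies by at most $s_mr$. The non-empty slices are the blocks; they get class $m$ and weight $w(A_u)$. So (B1) holds. A point within $7r$ of $A_t$ lies in some $B_{t'}$ with $t'\le t$, and the leader of $t'$ is at most $t'$. This gives (B4).

Consider the indices $t$ of class $m$ for which $B_t$ meets a given ball of radius $7r$. Their points $a_t$ are pairwise within $30r$. By looking at the last of these indices, we see that there are fewer than $D_m$ of them. This gives (B2).

Finally, for each leader $u$ of class $m$ there are at least $D_{m-1}$ indices $t\le u$ with $d(a_t,a_u)\le30r$, and each has $w(A_t)\ge w(A_u)$. These sets of indices are disjoint for different leaders of class $m$. This gives (B3).
\end{proof}

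The last lemma is a form of the standard estimate for truncated exponential radii, compare~\cite{Bar,LiS}.

\begin{lemma}\label{radii}
Let $n\ge2$ and $k\le n-1$. Let $\psi_1,\dots,\psi_k$ be real functions on a non-empty finite set $E$, each varying by at most $\eta$. Let $\rho_1,\dots,\rho_k\in[4,5]$ be independent, with
\begin{equation}\label{law}
\I P(\rho_t\ge x)=\frac{n^{5-x}-1}{n-1},\qquad x\in[4,5].
\end{equation}
Put $\gamma(z):=\min\{t:\psi_t(z)\le\rho_t\}$, where $\min\emptyset=\infty$. Then the expected number of values of $\gamma$ on $E$ is at most $1+2(n^\eta-1)$.
\end{lemma}

\begin{proof}
The function $G(x):=\I P(\rho_t\ge x)+\frac1{n-1}$ satisfies $G(x-\eta)\le n^\eta G(x)$ for all real $x$. Let $b_t:=\max\psi_t$, $p_t:=\I P(\rho_t\ge b_t)$ and $q_t:=\prod_{u<t}(1-p_u)$. With at most one exception, each value of $\gamma$ is an index $t$ such that $b_t-\eta\le\rho_t<b_t$ and $\rho_u<b_u$ for all $u<t$. For a given $t$, this event has probability
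\[
q_t\big(G(b_t-\eta)-G(b_t)\big)\le(n^\eta-1)\Big(q_tp_t+\frac1{n-1}\Big).
\]
Now sum over $t$, using $\sum_tq_tp_t\le1$.
\end{proof}

\section{An ordering lemma for finite metric spaces}\label{core}

\begin{lemma}\label{lm:core}
There is an absolute constant $C_0\ge1$ such that the following holds. Let $X$ be a finite metric space with a height $h$ and a demand $(\C A_j)$. Then $X$ has a $\frac14$-monotone order in which each $\C A_j$ is served by a family of intervals of diameter at most $154r_j$ and of total weight at most $C_0\,w(\C A_j)$.
\end{lemma}

The proof occupies this section. By rescaling $d$ and $h$, we can assume that only the scales $1,\dots,J$ occur. Apply Lemma~\ref{blocks} to each $\C A_j$, with $r=r_j$, to get the blocks of scale $j$. The remaining points of $X$, if any, form one more block of scale $j$. It has class $0$ and no weight. Let $m_0\ge1$ be an upper bound on all classes.

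We construct \emph{States} $m=m_0+1,m_0,\dots,1$. State $m$ consists of a total order on $X$ and, for each scale $j$, a partition of $X$ into non-empty \emph{$j$-groups}. Each $j$-group has an \emph{origin}, which is a block of scale $j$, and it inherits the class and weight of its origin. In State $m$, a group is \emph{settled} if its class is at least $m$, and \emph{loose} otherwise. We require the following.
\begin{enumerate}
\item[(S1)] The order is $s_m$-monotone.
\item[(S2)] Settled groups are intervals. Distinct loose $j$-groups have distinct origins.
\item[(S3)] For $i<j$, each settled $j$-group is contained in or disjoint from each loose $i$-group.
\item[(S4)] If $z$ lies in a $j$-group with origin $v$, then $d_m(z,v)\le7r_j$. If the group is loose, then $d_m(z,v)\le r_j/2$.
\end{enumerate}
For State $m_0+1$, sort $X$ by height and take the blocks as the groups.

We now describe \emph{Phase $m$}, which turns the \emph{old} State $m+1$ into the \emph{new} State~$m$. Inequalities between points, and minima of sets of points, refer to the old order.

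For each old $j$-group of class exactly $m$, with origin $u$, let $t_u$ be its first element and choose a \emph{radius} $\rho_u\in[4,5]$. Define the \emph{tent}
\[
T_u:=\{z\in X:\psi_u(z)\le\rho_u\},\qquad
\psi_u(z):=\frac1{r_j}\Big(\frac{h(z)-h(t_u)}{s_m}+d(z,u)\Big).
\]
(The name and the picture come from space-time meshing~\cite{US}.) The radii are arbitrary until Claim~\ref{cl:count}. For $1\le j\le J+1$, let
\[
\kappa_j(z):=\min\big(\{z\}\cup\{t_u:z\in T_u\text{ and $u$ has scale at least $j$}\}\big).
\]
Thus $\kappa_1(z)\le\dots\le\kappa_{J+1}(z)=z$. The new order is the lexicographic order of the vectors $(\kappa_1(z),\dots,\kappa_{J+1}(z))$.

Each old $j$-group $G$ is replaced by new $j$-groups with the same origin, as follows. If the class of $G$ is less than $m$, we replace it by $\kappa_j^{-1}(G)$. Otherwise we call $G$ \emph{active}. In this case let $a:=\min G$. The \emph{code} of $z\in\kappa_j^{-1}(G)$ is the sequence $(\kappa_1(z),\dots,\kappa_q(z))$, where $q$ is the number of indices $i\le j$ with $\kappa_i(z)\le a$. We split $\kappa_j^{-1}(G)$ into new groups according to the code. Empty sets are discarded.

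\begin{claim}\label{cl:tent}
Let $T_u$ be a tent of scale $j$.
\begin{enumerate}
\item[(a)] If $d_m(z,u)\le r_j$, then $z\in T_u$.
\item[(b)] If $z\in T_u$ and $t_u\le z$, then $d_m(z,t_u)\le150r_j$ and $d_m(z,u)\le6.5r_j$.
\end{enumerate}
In particular, $d_m(z,\kappa_j(z))\le150r_j$ for all $z$ and $j$.
\end{claim}

\begin{proof}[Proof of Claim]
Write $r=r_j$. By (S4), $d_m(t_u,u)\le r/2$. So, by (B1), the height of $t_u$ is within $1.5s_mr$ of the height of each point of $u$. In case (a) this gives $\psi_u(z)\le2.5+1<4$.

In case (b), (S1) gives $(h(t_u)-h(z))/s_m\le d(z,t_u)/1000$. Hence
\[
d(z,u)\le5r+d(z,t_u)/1000.
\]
Also $d(z,t_u)\le d(z,u)+140.5r$. It follows that $d(z,t_u)\le146r$, that $d(z,u)\le6r$, and that $|h(z)-h(t_u)|\le5s_mr$. These three bounds imply (b).
\end{proof}

\begin{claim}
The new state satisfies (S1), (S2) and (S3).
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $h(y)-h(x)>s_md(x,y)$. Then $x<y$, and every tent that contains $y$ contains $x$. So $\kappa_j(x)\le\kappa_j(y)$ for all $j$, and $x$ precedes $y$ in the new order. This proves (S1).

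The second part of (S2) is clear. Let $H$ be a new settled $j$-group. It arises from an active group $G$, with $a=\min G$, and a code of some length $q$.

Suppose that $q=j$. Then $H$ is the set of all points with given values of $\kappa_1,\dots,\kappa_j$. It is an interval of the new order. It satisfies (S3), because each new loose $i$-group has the form $\kappa_i^{-1}(G')$ for an old loose $i$-group $G'$.

Suppose now that $q<j$, so that $\kappa_j(z)\in G\setminus\{a\}$ for $z\in H$. We first show that $G$ was already settled. If not, its origin $v$ has class $m$ and $a=t_v$. Then $\kappa_j(z)$ is not of the form $t_u$ with $u$ of scale $j$, so it equals $\kappa_{j+1}(z)$. Therefore
\[
d_m(z,v)\le150r_{j+1}+r_j/2\le r_j.
\]
By Claim~\ref{cl:tent}(a), $z\in T_v$ and so $\kappa_j(z)\le a$, a contradiction.

Hence $G$ and $G\setminus\{a\}$ are intervals of the old order. If $t_u\in G$ for some $u$ of scale less than $j$, then by (S3) the old group with origin $u$ contains $G$, and so $t_u=a$. Consequently, for any point $y$ and any $i\le j$, the condition $\kappa_i(y)\in G\setminus\{a\}$ implies $\kappa_i(y)=\dots=\kappa_j(y)$. For $z\in H$ we have $a<\kappa_{q+1}(z)\le\kappa_j(z)$. It follows that $H$ is exactly the set of points which have the given values of $\kappa_1,\dots,\kappa_q$ and satisfy $\kappa_{q+1}\in G\setminus\{a\}$. This is an interval of the new order. For $i<j$, the function $\kappa_i$ is either constant on $H$ or maps $H$ into $G$. So (S3) for $H$ follows from (S3) for $G$.
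\end{proof}

The number of phases is unbounded, so we have to check that the groups do not drift.

\begin{claim}\label{cl:drift}
The new state satisfies (S4).
\end{claim}

\begin{proof}[Proof of Claim]
Let $z$ lie in a new $j$-group with origin $v$. Write $\kappa^l_k$ for the function $\kappa_k$ of Phase $l$. Put $z_m:=z$ and $z_{l+1}:=\kappa_j^l(z_l)$ for $m\le l\le m_0$. In State $l$, the point $z_l$ lies in a $j$-group with origin $v$. In particular, $z_{m_0+1}\in v$.

Define the \emph{scale of step $l$} to be the largest $k$ with $\kappa^l_k(z_l)=z_{l+1}$; thus $j\le k\le J+1$. If $k=J+1$, then $z_{l+1}=z_l$. Otherwise $z_{l+1}=t_u<z_l$ and $z_l\in T_u$ for a block $u$ of scale $k$ and class $l$. In this case $d_m(z_l,z_{l+1})\le150r_k$ by Claim~\ref{cl:tent}, and $z_{l+1}$ lies in a loose $k$-group of State $l+1$.

Suppose that $j\le k\le J$, that $z_l$ lies in a loose $k$-group of State $l$, and that step $l$ has scale at least $k$. Then $z_{l+1}=\kappa_k^l(z_l)$ lies in a $k$-group of State $l+1$ whose class is less than $l$. So this group is again loose, and the scale of step $l$ is not $k$. We conclude that \emph{between any two steps of scale $k\le J$ there is a step of scale less than $k$}.

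Consider a run of consecutive steps, none of which has scale $j$. By induction on $i\ge1$, it has at most $2^{i-1}$ steps of scale $j+i\le J$. So its total $d_m$-length is at most
\[
150r_j\sum_{i\ge1}2^{i-1}M^{-i}=\frac{150r_j}{M-2}\le\frac{r_j}2.
\]
Thus $d_m(z,v)\le r_j/2$ if no step has scale $j$.

Otherwise, let $l$ be the first step of scale $j$. Its block $u$ must be $v$, since $z_{l+1}=t_u$ lies in a $j$-group with origin $v$. So $v$ has class $l\ge m$ and the group of $z$ is settled. By Claim~\ref{cl:tent}(b),
\[
d_m(z,v)\le d_m(z,z_l)+d_l(z_l,v)\le r_j/2+6.5r_j.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:count}
The radii in Phase $m$ can be chosen so that, for every $j$, the total weight of the new settled $j$-groups is at most $2n_m^{1/8}$ times that of the active $j$-groups.
\end{claim}

\begin{proof}[Proof of Claim]
Let $G$ be an active $j$-group with origin $v$, and put
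\[
E:=\{z:d_m(z,v)\le7r_j\}.
\]
This set does not depend on the radii of Phase $m$, and it contains $\kappa_j^{-1}(G)$ by Claim~\ref{cl:drift}. Since $v$ has class at least $m$, the $d_m$-diameter of $E$ is at most $154r_j$.

For $i<j$, consider the tents $T_u$ of scale $i$ with $d(u,E)\le6.5r_i$. Their blocks meet a common ball of radius $7r_i$, so there are at most $n_m-1$ of them by (B2). For $z\in E$, let $\gamma_i(z)$ be the least $t_u$ among those of these tents that contain $z$, or $\infty$ if there is none. Let $Y_i(G)\ge1$ be the number of values of $\gamma_i$ on $E$. It depends only on the radii of scale $i$.

By Claim~\ref{cl:tent}(b), $\kappa_i=\min(\gamma_i,\kappa_{i+1})$ on $E$. So the code of $z\in\kappa_j^{-1}(G)$ is determined by $\gamma_1(z),\dots,\gamma_{j-1}(z)$ and by whether $\kappa_j(z)=\min G$. Hence $G$ gives at most $2\prod_{i<j}Y_i(G)$ new groups.

If $u$ has scale $i$, then $\psi_u$ varies on $E$ by at most $308M^{i-j}$. Suppose that the radii of scale $i$ are independent, with the distribution \eqref{law} for $n=n_m$. Lemma~\ref{radii}, with the tents listed in the order of the points $t_u$, gives
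\[
\I E\,Y_i(G)\le1+\theta_{j-i},\qquad\text{where }\theta_k:=2\big(n_m^{308M^{-k}}-1\big).
\]

For $0\le i<j$, put $\Phi_{j,i}:=\sum_Gw(G)\prod_{l=1}^iY_l(G)$, the sum being over the active $j$-groups. We ignore those $j$ for which there are none. Fix the radii for the scales $i=1,2,\dots$ in turn. Once the scales less than $i$ are fixed, the random variable
\[
\sum_{j>i}\frac{\Phi_{j,i}/\Phi_{j,i-1}-1}{2^{j-i}\,\theta_{j-i}}
\]
has non-negative terms and expectation at most $1$. So we can choose the radii of scale $i$ to make every term at most $1$. By Bernoulli's inequality, with $k=j-i$,
\[
\Phi_{j,i}/\Phi_{j,i-1}\le1+2^k\theta_k\le n_m^{616(2/M)^k}.
\]
Since $\sum_{k\ge1}616(2/M)^k=1232/(M-2)<1/8$, we get $\Phi_{j,j-1}\le n_m^{1/8}\Phi_{j,0}$ for all $j$, as required.
\end{proof}

Run all phases with the radii given by Claim~\ref{cl:count}, and consider State $1$. Its order is $s_1$-monotone and hence $\frac14$-monotone. Its settled $j$-groups are intervals, and they have diameter at most $154r_j$ by (B1) and (S4).

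Let $z\in A\in\C A_j$, and let $v$ be the origin of the $j$-group of $z$. Then $d(z,v)\le7r_j$. So $v$ is not the block of class $0$, and $w(v)\ge w(A)$ by (B4). Thus the settled $j$-groups serve $\C A_j$.

The groups of class $m$ are active exactly in Phases $m,m-1,\dots,1$. By (B3) and Claim~\ref{cl:count}, the total weight of the settled $j$-groups is therefore at most $C_0\,w(\C A_j)$, where
\[
C_0:=\sum_{m\ge1}\frac{140}{s_mD_{m-1}}\prod_{l=1}^m2n_l^{1/8}.
\]
The binary logarithm of the $m$-th term is $-2^{m-1}+2^{m-2}+O(m^2)$, so the series converges. This proves Lemma~\ref{lm:core}.

\section{Proof of Theorem~\ref{th:finite}}\label{pf:finite}

We prove a more general statement, whose part (a) is needed in Section~\ref{pf:main}.

\begin{theorem}\label{th:metric}
There is an absolute constant $C_1$ such that the following holds. Let $X$ be a finite metric space with a height $h$. For each of finitely many integers $j$, let $\C A_j$ be a finite family of sets of diameter at most $r_j$. Then $X$ has a $\frac12$-monotone order such that:
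\begin{enumerate}
\item[(a)] each $\bigcup\C A_j$ is covered by at most $C_1|\C A_j|$ intervals of diameter at most $C_1r_j$;
\item[(b)] for all $k$ and $\e>0$, if $X$ is covered by $k$ sets of diameter at most $\e$, then it is covered by at most $k$ intervals of diameter at most $C_1\e$.
\end{enumerate}
\end{theorem}

To avoid losing a factor in the number of intervals in (b), we must never cut an isolated cluster. Call a non-empty set $K\subseteq X$ an \emph{island} if $d(K,X\setminus K)>10\diam K$. The set $X$ and all singletons are islands. If two islands meet, then one of larger diameter contains the other. Hence each island $K$ with $|K|\ge2$ is partitioned by its maximal proper sub-islands, which we call its \emph{children}.

\begin{claim}\label{cl:islands}
For every demand $(\C B_j)$ there is a $\frac12$-monotone order in which all islands are intervals, and each $\C B_j$ is served by intervals of diameter at most $200Mr_j$ and of total weight at most $C_0\,w(\C B_j)$.
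\end{claim}

\begin{proof}[Proof of Claim]
A singleton in $\C B_j$ is served by itself, so we ignore singletons. For each island $K$ with $|K|\ge2$, let $X_K$ consist of one representative from each child. Assign each $A\in\C B_j$ to the smallest island $K$ that contains it. Then $A$ meets at least two children of $K$, so each child that it meets has diameter less than $r_j/10$. The representatives of these children form a set $A'\subseteq X_K$ of diameter at most $1.2r_j\le r_{j-1}$. Give $A'$ the weight $w(A)$ and the scale $j-1$, and apply Lemma~\ref{lm:core} to each $X_K$.

To compare distinct points $x,y\in X$, take the smallest island $K$ containing both, and compare the representatives $x',y'\in X_K$ of their children. This defines a total order in which all islands are intervals. Both $d(x,x')$ and $d(y,y')$ are less than $d(x,y)/10$. So $h(y)-h(x)>d(x,y)/2$ implies
\[
h(y')-h(x')>0.3\,d(x,y)\ge d(x',y')/4,
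\]
and hence $x<y$. Thus the order is $\frac12$-monotone.

Take each serving interval $I'\subseteq X_K$ of scale $j-1$ that meets some $A'$ of that scale, and replace it by the union $I$ of the corresponding children, with the same weight. These intervals serve $\C B_j$. If $|I'|=1$, then $\diam I\le r_j/10$. Otherwise each child in $I$ has diameter less than $\diam I'/10$, so $\diam I\le1.2\cdot154r_{j-1}\le200Mr_j$.
\end{proof}

Put $B:=\lceil2C_0\rceil$, $R:=30^{B+1}$ and $\e_j:=r_j/(6R)$. Let $k_j$ be the least number of sets of diameter at most $\e_j$ that cover $X$.

\begin{claim}\label{cl:crowded}
For each $j$ there is $p_j\ge0$ such that $X$ is covered by $p_j$ balls and at most $k_j-Bp_j$ islands, all of diameter at most $r_j$.
\end{claim}

\begin{proof}[Proof of Claim]
Write $\e=\e_j$. Take an optimal cover $A_1,\dots,A_{k_j}$ and points $a_t\in A_t$. Call $t$ \emph{crowded} if at least $B$ indices $u$ satisfy $d(a_u,a_t)\le R\e$. Choose a maximal set of crowded indices whose points are pairwise more than $2R\e$ apart, and let $p_j$ be its size. Take the balls of radius $3R\e$ about these points. Their union contains every $A_t$ with $t$ crowded, and it contains at least $Bp_j$ of the sets $A_t$.

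It remains to put each $A_t$ with $t$ not crowded inside a small island. For such $t$, there is $i\in\{1,\dots,B\}$ for which no distance $d(a_u,a_t)$ lies in $(30^i\e,30^{i+1}\e]$. Let $\rho:=(30^i+1)\e$. Every point of $X$ is within $\e$ of some $a_u$. So its distance from $a_t$ is either at most $\rho$ or more than $(30^{i+1}-1)\e\ge21\rho$. Hence the ball of radius $\rho$ about $a_t$ is an island. It contains $A_t$ and has diameter at most $r_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:metric}]
Part (b) is trivial unless $\e$ lies between the smallest and the largest positive distance in $X$. So only finitely many of the ranges $\e_{j+1}<\e\le\e_j$ matter. For each such $j$, put the balls from Claim~\ref{cl:crowded} into $\C B_j$, each with weight $1/p_j$. Also, for each given family $\C A_j$, put its non-empty members into $\C B_j$, each with weight $1/|\C A_j|$. Then $w(\C B_j)\le2$ for all $j$. Apply Claim~\ref{cl:islands}.

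At most $B|\C A_j|$ of the intervals serving $\C B_j$ have weight at least $1/|\C A_j|$. This gives (a). In the same way, the $p_j$ balls are covered by at most $Bp_j$ intervals. Adding the islands from Claim~\ref{cl:crowded}, we cover $X$ by at most $k_j$ intervals of diameter at most $200Mr_j$. If $k$ and $\e$ are as in (b) and $\e_{j+1}<\e\le\e_j$, then $k_j\le k$ and $200Mr_j\le1200M^2R\e$. So we can take $C_1:=1200M^2R$.
\end{proof}

We now return to posets. For any kernel $W$, the function
\begin{equation}\label{height}
h(x):=\int\big(W(z,x)-W(x,z)\big)\dd\mu(z)
\end{equation}
is $1$-Lipschitz with respect to $d_W$. If $W(x,y)>0$, then \eqref{ax2} gives $W(z,x)\le W(z,y)$ and $W(x,z)\ge W(y,z)$ for all $z$. Therefore
\begin{equation}\label{cone}
W(x,y)>0\ \Rightarrow\ h(y)-h(x)=d_W(x,y).
\end{equation}

Given a finite poset $P$, identify the points at $d_P$-distance zero and apply Theorem~\ref{th:metric} with the height \eqref{height}. Then list the points of each identified set consecutively. If $x\prec y$, then $d_P(x,y)>0$, so $x$ precedes $y$ by \eqref{cone}. Thus we have a linear extension. A cover by $k$ intervals can be shrunk to a partition into at most $k$ intervals, and Theorem~\ref{th:finite} follows.

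\section{Proof of Theorem~\ref{th:main}}\label{pf:main}

We first pass to a complete metric space, as in~\cite{LS10}. By~\cite[Lemma~3.4]{BCL}, $W$ is $\C F_0\otimes\C F_0$-measurable for some countably generated $\C F_0\subseteq\C F$. So
\[
F(x):=\big(W(x,\cdot),W(\cdot,x)\big)
\]
defines a measurable map into the separable Banach space $L^1(\C F_0)\oplus L^1(\C F_0)$. The metric $d$ of the sum norm satisfies $d(F(x),F(y))=d_W(x,y)$. Let $\nu$ be the distribution of $F$ and let $Z$ be its support. Give $Z$ the height $h(p_1,p_2):=\int(p_2-p_1)\dd\mu$, which agrees with \eqref{height}.

For $j\ge1$, the number $N_W(r_j/2,r_j/2)$ is finite by separability. Take sets that attain it, and let $\C A_j$ consist of the open $r_j/4$-neighbourhoods of their $F$-images, intersected with $Z$. These are open subsets of $Z$ of diameter at most $r_j$, and $\nu(\bigcup\C A_j)\ge1-r_j/2$.

Given $f:Z\to[0,1]$, an \emph{$f$-interval} is the pre-image of a closed interval.

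\begin{claim}\label{cl:f}
There is a Borel function $f:Z\to[0,1]$ such that:
\begin{enumerate}
\item[(i)] if $h(q)-h(p)>d(p,q)/2$, then $f(p)\le f(q)$;
\item[(ii)] each $\bigcup\C A_j$ is covered by at most $C_1|\C A_j|$ $f$-intervals of diameter at most $C_1r_j$;
\item[(iii)] for rational $\e>0$, if $Z$ is covered by $k$ sets of diameter at most $\e$, then it is covered by at most $k$ $f$-intervals of diameter at most $C_1\e$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
Enumerate a countable dense set $Z_0\subseteq Z$. Apply Theorem~\ref{th:metric} to its first $n$ points and the traces of $\C A_1,\dots,\C A_n$ on them. There are countably many covering requirements in (ii) and (iii), and each involves a number of intervals that is bounded independently of $n$. By a diagonal argument, along a subsequence the order and all these intervals stabilise on every finite subset of $Z_0$. We obtain a $\frac12$-monotone order on $Z_0$ and a countable family $\C I$ of non-empty intervals of $Z_0$. This family contains covers of the sets $Z_0\cap\bigcup\C A_j$ and of $Z_0$ with the sizes and diameters stated in (ii) and (iii).

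Each $I\in\C I$ is the difference of two initial segments of $Z_0$. List all these segments as $L_1,L_2,\dots$, and put
\[
\tau(z):=\sum_{n:\,z\notin L_n}2^{-n},\qquad z\in Z_0.
\]
The function $\tau$ is non-decreasing. For $I\in\C I$, the interval $H_I:=[\inf\tau(I),\sup\tau(I)]$ has positive distance from $\tau(Z_0\setminus I)$. Define
\[
f(p):=\sup_{\eta>0}\ \inf\{\tau(z):z\in Z_0,\ d(z,p)<\eta\}.
\]
This function is lower semicontinuous and hence Borel. It satisfies (i), because the hypothesis of (i) is an open condition.

For each $p\in Z$ there are $z_n\in Z_0$ with $z_n\to p$ and $\tau(z_n)\to f(p)$. If $f(p)\in H_I$, then $z_n\in I$ for all large $n$. So $f^{-1}(H_I)$ lies in the closure of $I$ and has diameter at most $\diam I$. Next, suppose that $p$ lies in an open set $O$ and that finitely many members of $\C I$ cover $O\cap Z_0$. One of them, say $I$, contains $z_n$ for infinitely many $n$, and then $f(p)\in H_I$. Taking $O=\bigcup\C A_j$ and $O=Z$ gives (ii) and (iii).
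\end{proof}

Let $Z'$ be the Borel set of points that lie in $\bigcup\C A_j$ for infinitely many $j$. Then $\nu(Z')=1$, and $f$ is injective on $Z'$ by (ii). By the Lusin--Souslin theorem~\cite[Section~15.A]{K}, the set $f(Z')$ and the map $(f|_{Z'})^{-1}$ are Borel. Lemma~\ref{ryff} gives $f\circ F=Q\circ\phi$ almost everywhere, with $Q$ non-decreasing and $\phi$ measure-preserving. Hence
\[
g:=(f|_{Z'})^{-1}\circ Q
\]
is a Borel map defined almost everywhere on $[0,1]$, and $F=g\circ\phi$ almost everywhere. In particular, $g$ has distribution $\nu$.

Partition $Z$ into countably many Borel sets of diameter at most $\eta$, and average $W$ over the products of their $F$-pre-images. Since
\begin{equation}\label{average}
|W(x,y)-W(x',y')|\le|W(x,y)-W(x',y)|+|W(x',y)-W(x',y')|,
\end{equation}
this changes $W$ by at most $\eta$ in $L^1$. Letting $\eta\to0$, we see that $W(x,y)=V(F(x),F(y))$ almost everywhere for some Borel $V:Z^2\to[0,1]$. Put
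\[
U(a,b):=V(g(a),g(b)),
\]
with value $0$ where this is undefined. Then $W=U^\phi$ almost everywhere.

\begin{claim}
The function $U$ satisfies \eqref{ax1} and \eqref{ax2} almost everywhere on $([0,1],<)$.
\end{claim}

\begin{proof}[Proof of Claim]
Axiom \eqref{ax2} is inherited from $W$, since $\phi$ preserves measure.

Up to a null set, the pairs with $F(x)=F(y)$ form the countably many squares $F^{-1}(p)\times F^{-1}(p)$, where $p$ is an atom of $\nu$. On each square $W$ is almost everywhere constant, and the constant is $0$ because $W(x,y)W(y,x)=0$. So, for almost every pair with $W(x,y)>0$, the points $F(x)$ and $F(y)$ are distinct elements of $Z'$. By \eqref{cone}, Claim~\ref{cl:f}(i) and injectivity, $f(F(x))<f(F(y))$. As $Q$ is non-decreasing, $\phi(x)<\phi(y)$. This gives \eqref{ax1}.
\end{proof}

By Lemma~\ref{clean}, we can change $U$ on a null set so that it becomes a kernel on $([0,1],<)$. It remains to prove the two bounds.

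By Fubini's theorem, $p=(V(p,F(\cdot)),V(F(\cdot),p))$ for $\nu$-almost every $p$. Hence $d_U(a,b)=d(g(a),g(b))$ for all $a$ and $b$ outside a null subset of $[0,1]$. Also $f\circ g=Q$ almost everywhere. So each $f$-interval $f^{-1}(H)$ corresponds to the interval $Q^{-1}(H)\subseteq[0,1]$, which, after the removal of a null set, has $d_U$-diameter at most $\diam f^{-1}(H)$. This correspondence preserves the measure of unions.

If $N_W(\e,0)=k<\infty$, then the closures of the $F$-images of the $k$ sets cover the support $Z$. Applying Claim~\ref{cl:f}(iii) with a rational number in $[\e,2\e]$, we get $N_U^<(2C_1\e,0)\le k$.

If $\e\le r_1/2$, choose $j\ge1$ with $r_{j+1}/2<\e\le r_j/2$. Claim~\ref{cl:f}(ii) gives
\[
N_U^<(2MC_1\e,M\e)\le N_U^<(C_1r_j,r_j/2)\le C_1N_W(r_j/2,r_j/2)\le C_1N_W(\e,\e).
\]
If $\e>r_1/2$, then the single interval $[0,1]$ has diameter at most $2<4M\e$. Thus \eqref{main1} and \eqref{main2} hold with $C:=4MC_1$, and Theorem~\ref{th:main} is proved.

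\section{Concluding remarks}\label{conclusion}

Theorem~\ref{th:main} also controls partitions into equal intervals. Suppose that $D>1$ and $N_W(\e,0)\le(K/\e)^D$ for $0<\e\le K$. Let $U_k$ be obtained by averaging $U$ over the cells of the uniform $k\times k$ grid. By \eqref{average}, $\|U-U_k\|_1$ is at most the mean diameter of the $k$ grid intervals, with null sets ignored. At most $N_U^<(\e,0)-1$ of these have diameter more than $\e$. So, for every $k$,
\[
\|U-U_k\|_1\le\int_0^\infty\min\Big(1,\frac{(CK/\e)^D}k\Big)\dd\e=\frac{D}{D-1}\,CK\,k^{-1/D}.
\]

Such covering bounds arise from VC-dimension. Haussler~\cite{H} proved that in a set system of VC-dimension $D$ on $n$ points, at most $e(D+1)(2e/\e)^D$ sets can pairwise differ in at least $\e n$ points. Apply this to the sets $\{y:y\succ x\}\sqcup\{y:y\prec x\}$, $x\in P$, on two copies of a finite poset $P$. If they have VC-dimension at most $D$, then Theorem~\ref{th:finite} gives one linear extension which, for every $\e\in(0,1]$, splits into $O_D(\e^{-D})$ intervals of diameter at most $\e$.

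The only property of the distance used for Theorem~\ref{th:finite} was its relation to the height. So that theorem holds, with the same constant, for every pseudo-metric $d'$ with $|h(x)-h(y)|\le d'(x,y)\le d_P(x,y)$.

By \eqref{trivial}, only the constants in Theorem~\ref{th:main} can be improved. Our value of $C$ is huge, and we do not know whether the factor $C$ on the right-hand side of \eqref{main2} is needed. We also do not know whether one kernel can satisfy $N_U^<(C\e,\delta)\le C\,N_W(\e,\delta)$ for all pairs $(\e,\delta)$ at once. The natural finite statement would be that, for any list of sets of diameter at most $r_j$, the first $t$ of them are covered by $O(t)$ intervals of diameter $O(r_j)$, for all $t$ and $j$ simultaneously. Lemma~\ref{lm:core}, with the weights $1/(t\log^2(t+1))$, gives $O(t\log^2(t+1))$ intervals.

\end{document}
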